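\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\I}{\mathcal I}
\newcommand{\PP}{\mathcal P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Uniqueness of Cournot-Nash equilibria beyond the quadratic cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanchet and Carlier proved that a non-atomic game with congestion and convex interactions has a single Cournot-Nash equilibrium when actions are one-dimensional or the transport cost is quadratic. We extend uniqueness, in every dimension, to convex costs whose difference between any two types is convex or concave in the action, and to interactions without a potential. The tool is a Pr\'ekopa-Leindler inequality for heterogeneous populations. We also prove a converse. In dimension at least two and under Inada's condition, a differentiable, strictly convex and superlinear cost $C(x-y)$ guarantees uniqueness only if it belongs to this class and the congestion satisfies McCann's condition. In particular, uniqueness fails for $|x-y|^p$ for every $p\in(1,\infty)$ other than $2$.

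\medskip\noindent\textbf{Keywords:} Cournot-Nash equilibria, optimal transport, congestion, Pr\'ekopa-Leindler inequality, displacement monotonicity, multiple equilibria.
\end{abstract}

\section{Introduction}

Economies and games with a continuum of players go back to Aumann \cite{Au} and Schmeidler \cite{Sc}. Mas-Colell \cite{MC} described their equilibria as joint distributions of types and actions, and existence is now known in great generality. Uniqueness is harder to obtain, especially when agents dislike crowds and yet wish to stay close to one another.

Blanchet and Carlier \cite{BC} studied games in which an agent of type $x$ who takes the action $y\in\R^d$ pays
\begin{equation}\label{cost}
c(x,y)+f(\nu(y))+\int\phi(y,z)\dd\nu(z),
\end{equation}
where $\nu$ is the distribution of actions, $f$ is an increasing congestion function and $\phi$ is an interaction kernel. For convex symmetric $\phi$ they proved uniqueness in two situations. If $d=1$, any cost $C(x-y)$ with $C$ strictly convex and differentiable is allowed \cite[Theorem 4.2]{BC}. If $d\ge2$, the cost has to be quadratic, and $f$ has to satisfy the conditions of Inada and McCann \cite[Theorem 4.3]{BC}. Their proof uses convexity along generalised geodesics \cite{McC,AGS}, which is tied to the quadratic cost. It is natural to ask whether the one-dimensional statement holds in every dimension and, if not, for which costs it does.

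The later uniqueness results that we know of use other mechanisms. In \cite{BC2}, uniqueness follows either from the monotonicity condition of Lasry and Lions \cite{LL}, which requires congestion to dominate attraction, or from a contraction argument for weak interactions without congestion. Nenna and Pass \cite{NP} extend the contraction argument to unequal dimensions. Dupont, Petit and S\'eguret \cite{DPS} treat monotone non-potential games with finitely many actions. For general costs, Aubin-Frankowski, Sodini and Stefanelli \cite{ASS} study gradient flows under an assumed compatibility between the cost and the energy. We are not aware of a result that covers non-quadratic costs together with arbitrarily strong attraction when $d\geq2$, nor of any necessary condition on the cost.

We call a cost \emph{convexly ordered} if it is convex in $y$ and $c(x,\cdot)-c(x',\cdot)$ is convex or concave for every pair of types. Our first result, Theorem \ref{main}, gives uniqueness for these costs. It contains \cite[Theorem 4.3]{BC}, requires neither Inada's condition nor a density for the types, and has a version for non-symmetric $\phi$. The proof does not move the agents along paths. It cuts the dual functional into layers, one for each type, and applies the Borell-Brascamp-Lieb inequality to each layer.

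Our second result, Theorem \ref{class}, answers the question above. Take $d\ge 2$ and, for instance, $f=\log$. A strictly convex, superlinear $C\in\mathcal C^1(\R^d)$ gives uniqueness for all convex interactions \emph{if and only if} $C(x-y)$ is convexly ordered, that is
\begin{equation}\label{ridge}
C(z)=Q(z)+h(\ell\cdot z),\qquad Q\text{ a polynomial of degree at most }2,\quad \ell\in\R^d,\quad h'\text{ convex}.
\end{equation}
For even $C$, both hypotheses of Blanchet and Carlier turn out to be necessary: under Inada's condition, uniqueness holds exactly when $C$ is quadratic and $f$ satisfies McCann's condition.

Several ideas are borrowed. Matching the maximal sections of two functions in order to linearise the Borell-Brascamp-Lieb inequality is due to Dancs and Uhrin \cite{DU}, see also \cite{CSY}. The passage from Pr\'ekopa-Leindler to transport inequalities follows Bobkov and Ledoux \cite{BLe}. Our condition on non-symmetric kernels is the displacement monotonicity of mean-field games \cite{GMMZ}, and counting equilibria by their indices is classical in economics \cite{Di}.

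Section \ref{model} describes the model. Section \ref{hidden} contains the uniqueness theorem and Section \ref{converse} its converse. Section \ref{concl} lists what remains open. The results we quote and all the proofs are in the Appendix.

\section{The equilibrium model}\label{model}

Types belong to a compact metric space $X$ and are distributed according to $\mu\in\PP(X)$. Actions belong to a convex body $Y\subset\R^d$, that is, a compact convex set with non-empty interior. Spaces of measures carry the weak topology, and absolutely continuous measures are identified with their densities. The functions $c$ on $X\times Y$ and $\phi$ on $Y\times Y$ are continuous, and we write
\[\I[\nu](y):=\int_Y\phi(y,z)\dd\nu(z).\]
An external potential $v(y)$ can be included in $c$. The function $f:(0,\infty)\to\R$ is continuous, strictly increasing, integrable near $0$ and tends to $+\infty$ at infinity. We set $f(0):=f(0^+)$. \emph{Inada's condition} is $f(0)=-\infty$, and it is assumed only where stated. Let
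\[F(s):=\int_0^sf,\qquad P(u):=\sup_{s\ge0}\{us-F(s)\}.\]
Then $P$ is convex and $\mathcal C^1$, with $P(-\infty)=0$. Its derivative is $f^{-1}$ on $(f(0),\infty)$ and $0$ elsewhere.

\begin{defi}[\cite{BC}]
A plan $\gamma\in\PP(X\times Y)$ with first marginal $\mu$ and absolutely continuous second marginal $\nu$ is an \emph{equilibrium} if, for some $\varphi\in\mathcal C(X)$, the cost \eqref{cost} is at least $\varphi(x)$ for all $x$ and almost all $y$, and equals $\varphi(x)$ $\gamma$-almost everywhere.
\end{defi}

\subsection{Examples}

\paragraph{Unequal commuting costs.} Suppose that agents differ in their location $x$ and also in the value $a>0$ of their time, so that $c((a,x),y)=a|x-y|^2$. The difference between two types has Hessian $2(a-a')\mathrm{Id}$, so this cost is convexly ordered. So is $a\,g(y)-x\cdot y$ for any convex $g$.

\paragraph{Being late and being early.} Let the last coordinate be time and let $C(z)=|z|^2+\beta\min(z_d,0)^2$ with $\beta>0$, so that delays cost more than advances. This function has the form \eqref{ridge}. Every cost $C(x-y)$ with $C$ convex and of the form \eqref{ridge} is convexly ordered, because $s\mapsto h(s+a)-h(s)=\int_0^ah'(s+r)\dd r$ is convex for $a\ge0$.

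\subsection{Connection with optimal transport}

Let $\Pi(\mu,\nu)$ be the set of plans with marginals $\mu$ and $\nu$, let $\W_c(\mu,\nu):=\min_{\gamma\in\Pi(\mu,\nu)}\int c\dd\gamma$, and let $\varphi^c(y):=\min_x\{c(x,y)-\varphi(x)\}$. For $V\in\mathcal C(Y)$ define
\[\G[\nu]:=\W_c(\mu,\nu)+\int_YF(\nu)\dd y,\qquad \Lambda(V):=\min_{\nu\in\PP(Y)}\Big\{\G[\nu]+\int V\dd\nu\Big\},\]
where $\G[\nu]=+\infty$ if $\nu$ has no density. When $\phi$ is symmetric, the energy of the game is
\[\J[\nu]:=\G[\nu]+\frac12\iint\phi\dd\nu\dd\nu.\]
The following lemma is a variant of results in \cite{BC,BC2}.

\begin{lem}[Best replies]\label{reply}
The minimiser $\nu_V$ in $\Lambda(V)$ is unique and depends continuously on $V$. Moreover
\begin{equation}\label{dual}
\Lambda(V)=\max_{\varphi\in\mathcal C(X)}\Big\{\int\varphi\dd\mu-\int_YP(-\varphi^c-V)\dd y\Big\},
\end{equation}
and $\nu_V=P'(-\varphi^c-V)$ for a maximiser $\varphi$. A plan $\gamma\in\Pi(\mu,\nu)$ is an equilibrium if and only if it is optimal for $\W_c(\mu,\nu)$ and $\nu=\nu_{\I[\nu]}$. If $\phi$ is symmetric, every local minimiser of $\J$ with finite energy satisfies $\nu=\nu_{\I[\nu]}$.
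\end{lem}

\section{Hidden convexity for ordered costs}\label{hidden}

\subsection{A Pr\'ekopa-Leindler inequality}

We use two conditions on the congestion:
\begin{align}
r&\mapsto r^dF(r^{-d})\quad\text{is convex on }(0,\infty),\tag{M}\label{M}\\
r&\mapsto f(r^{-d})\quad\text{is convex on }(0,\infty).\tag{M$'$}\label{Mp}
\end{align}
Since $r^dF(r^{-d})=\int_0^1f(sr^{-d})\dd s$, the first function is always decreasing. Hence \eqref{M} is McCann's condition, and it follows from \eqref{Mp}. Both conditions hold for $\log\nu$, for $\nu^\alpha$ with $\alpha>0$, and for positive combinations of these. The standing assumption of this section is:

\medskip\noindent\textbf{(H)} \emph{The cost $c$ is convexly ordered. Either \eqref{Mp} holds, or \eqref{M} holds and all the differences $c(x,\cdot)-c(x',\cdot)$ are affine.}

\begin{thm}[Pr\'ekopa-Leindler inequality with types]\label{PL}
Assume {\rm(H)}. Let $t\in(0,1)$ and let $V,V_0,V_1\in\mathcal C(Y)$ satisfy
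\begin{equation}\label{PLhyp}
V((1-t)y+ty')\le(1-t)V_0(y)+tV_1(y')\qquad\text{for all }y,y'\in Y.
\end{equation}
Then $\Lambda(V)\le(1-t)\Lambda(V_0)+t\Lambda(V_1)$.
\end{thm}

If $c=0$ and $f=\log$, then $\Lambda(V)=-1-\log\int e^{-V}$ and we recover the classical inequality. The case of affine differences follows from the argument of \cite{BC}. The other case is the new one. Letting $t\to0$ gives a substitute for convexity along geodesics.

\begin{coro}[Above-tangent inequality]\label{tangent}
Assume {\rm(H)} and let $V\in\mathcal C^1(Y)$. For every $\rho\in\PP(Y)$ there is $\pi\in\Pi(\nu_V,\rho)$ such that
\[\G[\rho]-\G[\nu_V]\ge-\int\nabla V(y)\cdot(y'-y)\dd\pi(y,y').\]
\end{coro}

\subsection{Uniqueness of the equilibrium}

\begin{thm}[Uniqueness for ordered costs]\label{main}
Assume {\rm(H)} and one of the following.
\begin{itemize}
\item[(a)] $\phi$ is $\mathcal C^1$, symmetric and strictly convex.
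\item[(b)] $\phi$ is $\mathcal C^2$, not necessarily symmetric, and there is $\lambda>0$ such that, for all $\nu\in\PP(Y)$ and all bounded Borel maps $\xi:Y\to\R^d$,
\begin{equation}\label{DM}
\iint\xi(y)\cdot\big[D^2_{yy}\phi(y,z)\xi(y)+D^2_{yz}\phi(y,z)\xi(z)\big]\dd\nu(y)\dd\nu(z)\ge\lambda\int|\xi|^2\dd\nu.
\end{equation}
\end{itemize}
Then there is a continuous density $\nu$ such that the equilibria are exactly the optimal plans between $\mu$ and $\nu$. In case {\rm(a)}, $\nu$ is the unique minimiser of $\J$.
\end{thm}

Strictness may be supplied by the cost instead of the kernel, because the pairs $(c,\phi)$ and $(c-w(y),\,\phi+w(y)+w(z))$ have the same equilibria. Here are three applications, in which $v$ is continuous and convex.
\begin{itemize}
\item For $c=\frac12|x-y|^2+v(y)$, take $w=\frac12|y|^2$. Case (a) then covers every convex symmetric $\mathcal C^1$ kernel under \eqref{M}, which contains \cite[Theorem 4.3]{BC}. Case (b) only requires \eqref{DM} with $\lambda>-1$. It allows, for instance, $\phi(y,z)=y\cdot Az$ with an antisymmetric matrix $A$ of any size.
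\item For $c=a|x-y|^2+v(y)$ with $a\ge a_0>0$, take $w=a_0|y|^2$.
\item For $c=C(x-y)+v(y)$ with $C$ strictly convex and of the form \eqref{ridge}, take $w=C(x_*-y)$, where $x_*$ minimises $\ell\cdot x$ on $X$.
\end{itemize}
In the first and third examples, if $\mu$ has a density, the optimal plan is unique and induced by a map \cite[Corollary 2.3]{BC}. The equilibrium is then unique and pure.

Condition \eqref{Mp} is the right one for the class of ordered costs.

\begin{prop}[Optimality of \eqref{Mp}]\label{sharp}
If $d\ge2$ and \eqref{Mp} fails, there is a game with a convexly ordered cost and a kernel as in {\rm(a)} that has two equilibria with different action distributions.
\end{prop}

\section{The costs for which uniqueness holds}\label{converse}

In this section $d\ge2$, the function $f$ satisfies Inada's condition, and $C\in\mathcal C^1(\R^d)$ is strictly convex and superlinear. In particular $\nabla C$ is a homeomorphism of $\R^d$.

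\begin{defi}
The pair $(C,f)$ has the \emph{uniqueness property} if the game with $X=Y=\overline\Omega$ and $c(x,y)=C(x-y)+v(y)$ has exactly one equilibrium whenever $\Omega$ is open, bounded and convex, $\mu$ has a positive density on $\Omega$, $v$ is smooth and convex on $\R^d$, and $\phi$ is smooth, convex and symmetric on $\R^{2d}$.
\end{defi}

\begin{thm}[Classification]\label{class}
If $(C,f)$ has the uniqueness property, then $f$ satisfies \eqref{M} and $C$ has the form \eqref{ridge}. Conversely, the uniqueness property holds if $C$ has the form \eqref{ridge} and $f$ satisfies \eqref{Mp}, or if $C$ is a quadratic polynomial and $f$ satisfies \eqref{M}.
\end{thm}

\begin{coro}\label{even}
If $f$ satisfies \eqref{Mp}, the uniqueness property is equivalent to \eqref{ridge}. If $C$ is even, it holds if and only if $C$ is quadratic and $f$ satisfies \eqref{M}. In particular, it fails for $C(z)=|z|^p$ with $1<p<\infty$ and $p\ne2$, whatever $f$ is.
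\end{coro}

\subsection{Where multiple equilibria come from}

We say that a functional $\J$ \emph{has two wells} if there are a continuous function $\chi$, a number $a$ and measures $\nu^\pm$ such that
\[\int\chi\dd\nu^-<a<\int\chi\dd\nu^+,\qquad \max\{\J[\nu^-],\J[\nu^+]\}<\inf\Big\{\J[\nu]:\int\chi\dd\nu=a\Big\}.\]
If the energy of a game has two wells, then its minimisers on $\{\int\chi\dd\nu\le a\}$ and on $\{\int\chi\dd\nu\ge a\}$ are distinct local minimisers. By Lemma \ref{reply} they give two equilibria.

It is convenient to build examples with a small population. A \emph{small game} consists of a convex body $K$, a finitely supported measure $\mu$ on $\R^d$ of mass $M\in(0,1)$, a convex function $v:\R^d\to\R$ and a convex symmetric function $\phi:\R^{2d}\to\R$. Its energy is the functional $\J$ for the cost $C(x-y)+v(y)$, defined on positive measures of mass $M$ on $K$.

\begin{lem}[Completing the population]\label{complete}
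If the energy of some small game has two wells, the uniqueness property fails.
\end{lem}

\begin{lem}[Dilations]\label{dilate}
If \eqref{M} fails, the energy of some small game has two wells.
\end{lem}

The obstruction on the cost is the following. Suppose that, along some line, the costs of two types cross at one point and are tangent at another. The crossing gives their minimum a concave corner. Usually this is harmless, since the mass of each type is fixed. Here, however, the two types can trade places almost for free near the tangency point. The population then behaves like a single type with a non-convex cost. This motivates the condition:

\medskip\noindent\textbf{(N)} \emph{For all $a,z,e\in\R^d$, the function $g(s)=C(z+se+a)-C(z+se)$ never takes the same value at a critical point and at a non-critical point.}

\begin{lem}[Crossing and tangency]\label{cross}
If \eqref{M} holds and {\rm(N)} fails, the energy of some small game has two wells.
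\end{lem}

\begin{lem}[Rigidity]\label{rigid}
If {\rm(N)} holds, $C$ has the form \eqref{ridge}.
\end{lem}

These four lemmas prove the first half of Theorem \ref{class}. The second half is Theorem \ref{main}, applied as explained after its statement. For Corollary \ref{even}, suppose that $C$ is even and of the form \eqref{ridge}, with $\ell\neq0$, and choose $e$ with $\ell\cdot e=1$. The derivative of $s\mapsto C(se)$ is odd and convex, hence linear, so $C$ is quadratic.

\section{Concluding remarks}\label{concl}

In dimension one the function $g$ in (N) has no critical point unless $a=0$ or $e=0$. This explains why \cite[Theorem 4.2]{BC} allows every strictly convex cost.

Two questions are not settled here. First, for a given non-quadratic $C$ of the form \eqref{ridge}, we only show that the exact condition on $f$ lies between \eqref{M} and \eqref{Mp}. Proposition \ref{sharp} closes this gap for the class of ordered costs as a whole, not for each of its members. Second, the necessity of \eqref{ridge} uses Inada's condition and the superlinearity of $C$. We do not know the classification for power congestion, nor whether uniqueness holds for $|x-y|$ with $f=\log$.

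\appendix
\section{The toolbox}\label{tool}

\paragraph{Optimal transport \cite{Vi,AGS}.} For a continuous cost on compact spaces, $\W_c(\mu,\nu)$ is the maximum of $\int\varphi\dd\mu+\int\psi\dd\nu$ over continuous functions with $\varphi(x)+\psi(y)\le c(x,y)$. It is jointly continuous in $(\mu,\nu)$. The functional $\int F(\nu)$ is lower semi-continuous. If $\tilde\mu$ has a density and compact support in $\R^d$, then $\int p\cdot y\dd\gamma(p,y)$ is maximised on $\Pi(\tilde\mu,\nu)$ by a plan induced by a map, the Brenier map. If $T_0,T_1$ are the Brenier maps from $\tilde\mu$ to two measures on $Y$ and \eqref{M} holds, then $t\mapsto\int F\big(((1-t)T_0+tT_1)_\#\tilde\mu\big)$ is convex \cite[Proposition 9.3.9]{AGS}.

\paragraph{The Borell-Brascamp-Lieb inequality \cite{Bo,BL}.} Let $t\in(0,1)$ and let $h,h^0,h^1\ge0$ be integrable on $\R^d$. Suppose that
\begin{equation}\label{BBL}
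h((1-t)z+tz')\ge\big((1-t)h^0(z)^{-1/d}+t\,h^1(z')^{-1/d}\big)^{-d}\quad\text{whenever }h^0(z)h^1(z')>0.
\end{equation}
Then $\int h\ge\min\{\int h^0,\int h^1\}$. We also use the Brunn-Minkowski inequality $|A+B|\ge|A|+|B|$ for non-empty measurable subsets of $\R$.

\paragraph{The fixed-point index \cite{GD}.} Let $\mathcal R$ be a continuous self-map of a compact, convex, metrisable subset of a locally convex space, such as $\PP(Y)$. On every relatively open set $U$ whose boundary contains no fixed point, $\mathcal R$ has an integer index. The index is additive over disjoint open sets that contain the fixed points, and it is invariant under homotopies without fixed points on $\partial U$. It equals $1$ for a constant map with value in $U$. In particular, the index on the whole space is $1$.

\section{Proofs of the results}

\subsection{Proof of Lemma \ref{reply}}

The functional $\G$ is lower semi-continuous and strictly convex on its domain. Together with compactness, this gives the first assertion.

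For $\psi\in\mathcal C(Y)$ let $\psi^c(x):=\min_y\{c(x,y)-\psi(y)\}$ and $D(\psi):=\int\psi^c\dd\mu-\int P(-\psi-V)$. Young's inequality shows that $D(\psi)$, and likewise the expression in \eqref{dual}, is at most $\Lambda(V)$. Replacing $\psi$ by $\psi^{cc}$ does not decrease $D$. The functions $\psi^{cc}$ are equicontinuous, and $D\to-\infty$ when their mean tends to $\pm\infty$. Hence $D$ has a maximiser $\psi=\varphi^c$ with $\varphi=\psi^c$.

Put $\nu=P'(-\psi-V)$. The first term of $D$ is concave and the second is differentiable, so $\psi$ also maximises $\tilde\psi\mapsto\int\tilde\psi^c\dd\mu+\int\tilde\psi\dd\nu$. Adding constants shows that $\nu$ is a probability, and then $\W_c(\mu,\nu)=\int\varphi\dd\mu+\int\varphi^c\dd\nu$. Thus $\G[\nu]+\int V\dd\nu=D(\psi)$, which proves \eqref{dual} and $\nu=\nu_V$.

Let $V=\I[\nu]$. The equilibrium condition says that $f(\nu)+V+\varphi^c\ge0$ a.e., with equality $\nu$-a.e., and that $c=\varphi+\varphi^c$ holds $\gamma$-a.e. The first two properties mean that $\nu=P'(-\varphi^c-V)$. So the condition says exactly that the primal value of $\gamma$ equals the dual value of $\varphi$, which gives the characterisation.

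Finally, let $\nu$ be a local minimiser of $\J$ and let $\rho\in\PP(Y)$. Compare $\nu$ with $\nu+\eps(\rho-\nu)$, use the convexity of $\G$ and let $\eps\to0$. This yields $\G[\rho]-\G[\nu]+\int\I[\nu]\dd(\rho-\nu)\ge0$. \qed

\subsection{Proof of Theorem \ref{PL} and Corollary \ref{tangent}}

Replacing $\mu$ by a nearby measure changes $\G$, and hence $\Lambda$, by a uniformly small amount.

\paragraph{Ordered costs under \eqref{Mp}.} We may assume that $X=\{x_1,\dots,x_N\}$. Number the costs $c_k=c(x_k,\cdot)$ so that $c_k-c_i$ is convex for $i<k$. Given $\varphi\in\R^N$, set
\[u_k:=\varphi_k-c_k-V,\qquad s_k:=\min_{i<k}(u_k-u_i),\qquad s_1:=+\infty.\]
The function $s_k$ does not involve $V$, and it is jointly concave in $(y,\varphi)$. Define the $k$-th layer on $\R^d\times\R$ by
\[h_k(y,\sigma):=P'(u_k(y)-\sigma)\quad\text{if }y\in Y\text{ and }0<\sigma<s_k(y),\qquad h_k(y,\sigma):=0\quad\text{otherwise}.\]
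For $y\in Y$ we have $\int h_k\dd\sigma=P(\max_{i\le k}u_i)-P(\max_{i<k}u_i)$. The sum over $k$ telescopes:
\[\int_YP(-\varphi^c-V)\dd y=\sum_kZ_k,\qquad Z_k:=\iint h_k.\]
A superscript $j\in\{0,1\}$ will denote the same objects built from $V_j$ and a vector $\varphi^j$. By \eqref{dual}, it suffices to find $\varphi^0,\varphi^1$ with $\varphi=(1-t)\varphi^0+t\varphi^1$ and
\begin{equation}\label{layer}
Z_k\ge(1-t)Z_k^0+tZ_k^1\qquad\text{for every }k.
\end{equation}

The $k$-th layer only involves the first $k$ coordinates of the potential, so we can choose these coordinates one at a time. Suppose that the first $k-1$ are chosen, and put $\varphi_k^0=\varphi_k+t\theta$ and $\varphi_k^1=\varphi_k-(1-t)\theta$. Let $A(s)$, $A^0(s)$, $A^1(s)$ be the integrals of $h_k$, $h_k^0$, $h_k^1$ over the hyperplane $\{y_1=s\}$, that is, in the $d$ variables $(y_2,\dots,y_d,\sigma)$. The number $\sup A^0$ is continuous in $\theta$ and goes from $0$ to $+\infty$ as $\theta$ runs over $\R$, while $\sup A^1$ goes from $+\infty$ to $0$. Choose $\theta$ so that the two suprema are equal.

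Suppose that $h_k^0(y,\sigma)=r_0^{-d}>0$ and $h_k^1(y',\sigma')=r_1^{-d}>0$, and let $(y_t,\sigma_t)=(1-t)(y,\sigma)+t(y',\sigma')$. The joint concavity of $s_k$ gives $0<\sigma_t<s_k(y_t)$. By \eqref{PLhyp}, the convexity of $c_k$ and \eqref{Mp},
\[u_k(y_t)-\sigma_t\ge(1-t)f(r_0^{-d})+tf(r_1^{-d})\ge f\big(((1-t)r_0+tr_1)^{-d}\big).\]
Therefore \eqref{BBL} holds between the sections of the three layers, and
\[A((1-t)s+ts')\ge\min\{A^0(s),A^1(s')\}.\]
For $0<a<\sup A^0$, the sets $\{A^0>a\}$ and $\{A^1>a\}$ are both non-empty, so
\[|\{A>a\}|\ge(1-t)|\{A^0>a\}|+t|\{A^1>a\}|.\]
Integrating in $a$ gives \eqref{layer}.

\paragraph{Affine differences under \eqref{M}.} Here $c(x,y)=w(y)-p(x)\cdot y+b(x)$, with $w$ convex and $p,b$ continuous. We drop $b$, take $p$ as the type, and approximate $p_\#\mu$ by a compactly supported density $\tilde\mu$. Let $T_j$ be the Brenier map from $\tilde\mu$ to $\nu_{V_j}$ and let $T=(1-t)T_0+tT_1$. Use $T_\#\tilde\mu$, with the plan induced by $T$, as a competitor in $\Lambda(V)$. Each of the three terms is at most the corresponding convex combination. For the transport term this follows from the convexity of $w$, for the congestion term from Appendix \ref{tool}, and for the potential term from \eqref{PLhyp}.

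\paragraph{The corollary.} Write $\nu=\nu_V$ and assume that $\G[\rho]<\infty$. Let $\pi_t$ maximise $\int V((1-t)y+ty')\dd\pi$ on $\Pi(\nu,\rho)$. By Kantorovich duality, this maximum is the infimum of $(1-t)\int V_0\dd\nu+t\int V_1\dd\rho$ under \eqref{PLhyp}. Using $\nu$ and $\rho$ as competitors in $\Lambda(V_0)$ and $\Lambda(V_1)$, Theorem \ref{PL} gives
\[\G[\nu]+\int V\dd\nu\le(1-t)\G[\nu]+t\G[\rho]+\int V(y+t(y'-y))\dd\pi_t.\]
Rearrange, divide by $t$ and take a limit point of $\pi_t$ as $t\to0$. \qed

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{reply}, we must show that the continuous map $\mathcal R(\nu):=\nu_{\I[\nu]}$ has exactly one fixed point.

\paragraph{Case (a).} The energy $\J$ has a minimiser, which is a fixed point. Let $\nu$ be any fixed point, let $\rho\ne\nu$, and take $\pi$ from Corollary \ref{tangent} with $V=\I[\nu]$. Since $\pi$ is not carried by the diagonal, strict convexity and symmetry give
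\[\frac12\iint\big[\phi(y',z')-\phi(y,z)\big]\dd\pi(y,y')\dd\pi(z,z')>\int\nabla\I[\nu](y)\cdot(y'-y)\dd\pi.\]
Adding the inequality of the corollary, we get $\J[\rho]>\J[\nu]$.

\paragraph{Case (b).} Let $\nu$ have a density. Apply \eqref{DM} to $(1-\eps)\nu+\eps\delta_y$, with $\xi$ vanishing outside $\{y\}$. Dividing by $\eps$ and letting $\eps\to0$ gives $D^2\I[\nu]\ge\lambda\,\mathrm{Id}$.

Let $\bar\nu$ be a fixed point, $\bar V=\I[\bar\nu]$, and $\mathcal R_\tau(\nu):=\nu_{(1-\tau)\bar V+\tau\I[\nu]}$. We claim that $\bar\nu$ has a neighbourhood in which no $\mathcal R_\tau$, $0\le\tau\le1$, has another fixed point. Since $\mathcal R_0$ is constant, the claim implies that every fixed point of $\mathcal R$ is isolated and has index $1$. The indices add up to $1$, so the theorem follows.

Suppose that the claim fails. Then there are $\nu_n\to\bar\nu$ with $\bar\nu\ne\nu_n=\nu_{V_n}$, where $V_n=(1-\tau_n)\bar V+\tau_n\I[\nu_n]$. Note that $V_n\to\bar V$ in $\mathcal C^2$. Set
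\[D_V(y',y):=V(y')-V(y)-\nabla V(y)\cdot(y'-y),\qquad B_n:=-\iint\phi\dd(\nu_n-\bar\nu)\dd(\nu_n-\bar\nu).\]
Apply Corollary \ref{tangent} at $\bar\nu$ and at $\nu_n$ and add the results. We obtain $\pi',\pi''\in\Pi(\bar\nu,\nu_n)$ such that
\[\tau_nB_n=\int(\bar V-V_n)\dd(\nu_n-\bar\nu)\ge\int D_{\bar V}(y',y)\dd\pi'+\int D_{V_n}(y,y')\dd\pi''.\]
Let $\pi_n$ be the plan that gives the smaller of the two integrals, so that $B_n$ is at least twice this integral. Put $\eps_n^2=\int|y'-y|^2\dd\pi_n>0$. Since $\lambda\eps_n^2\le B_n\to0$, we have $\eps_n\to0$.

Fix $r>0$ and let $\omega$ be a modulus of continuity of $D^2\phi$. Let $\xi_n(y)$ be the conditional expectation of $(y'-y)\mathbf 1_{|y'-y|\le r}$ given $y$ under $\pi_n$. Use Taylor's formula when $|y'-y|\le r$ and uniform convexity otherwise, and then Jensen's inequality for the non-negative form $D^2\bar V-\lambda\,\mathrm{Id}$. This gives
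\[B_n\ge\big(\lambda-\omega(r)-o(1)\big)\eps_n^2+\int\xi_n\cdot(D^2\bar V-\lambda\,\mathrm{Id})\xi_n\dd\bar\nu.\]
On the other hand, $\int_{|y'-y|>r}|y'-y|\dd\pi_n\le\eps_n^2/r$, so that
\begin{align*}
B_n&=-\iint\big[\phi(y',z')-\phi(y',z)-\phi(y,z')+\phi(y,z)\big]\dd\pi_n\dd\pi_n\\
&\le-\iint\xi_n(y)\cdot D^2_{yz}\phi(y,z)\,\xi_n(z)\dd\bar\nu\dd\bar\nu+\omega(2r)\eps_n^2+O(\eps_n^3/r).
\end{align*}
By \eqref{DM}, the first term on the last line is at most $\int\xi_n\cdot(D^2\bar V-\lambda\,\mathrm{Id})\xi_n\dd\bar\nu$. Comparing the two bounds and letting $n\to\infty$ gives $\lambda\le\omega(r)+\omega(2r)$, which is false for small $r$. \qed

\subsection{Two remarks on wells}\label{wells}

First, having two wells is stable under uniformly small perturbations. Also, if lower semi-continuous functionals $\J_n$ increase to a functional with two wells, then $\J_n$ has two wells for large $n$. Indeed, their minima on the compact set $\{\int\chi\dd\nu=a\}$ converge to the minimum of the limit.

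Second, write $\Delta_\delta L(m):=L(m+\delta)+L(m-\delta)-2L(m)$. The next lemma holds in the setting of Section \ref{model}, for any $d\ge1$.

\begin{lem}\label{quad}
Let $\kappa>0$ and $L(m):=\Lambda\big(\frac\kappa2(y_1-m)^2\big)$. If $\Delta_\delta L(\bar m)<0$ for some $\bar m$ and $\delta>0$, then for some $\tau\in\R$ the functional
\[\G[\nu]+\frac\kappa4\iint(y_1-z_1)^2\dd\nu\dd\nu+\tau\int y_1\dd\nu\]
has two wells, with $\chi=y_1$.
\end{lem}

\begin{proof}
Choose $\tau$ so that $L(m)+\tau m$ has the same value at $\bar m\pm\delta$. This value is less than $\theta:=L(\bar m)+\tau\bar m$. Up to an additive constant, the functional is $\min_mH(\nu,m)$, where
\[H(\nu,m)=\G[\nu]+\frac\kappa2\int(y_1-m)^2\dd\nu+\tau m.\]
The minimum is attained at $m(\nu)=\int y_1\dd\nu-\tau/\kappa$, and it is at least $\theta$ when $m(\nu)=\bar m$. The minimisers $\nu^\pm$ in $L(\bar m\pm\delta)$ satisfy $H(\nu^\pm,\bar m\pm\delta)<\theta\le H(\nu^\pm,\bar m)$. Since $H$ is convex in $m$, we get $m(\nu^-)<\bar m<m(\nu^+)$.
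\end{proof}

\subsection{Proof of Proposition \ref{sharp}}

The function $q:=(P')^{-1/d}$ on $(f(0),\infty)$ is the inverse of the decreasing function $r\mapsto f(r^{-d})$, so it is not convex. Choose $u_0$ and $\eta>0$ with $\Delta_\eta q(u_0)<0$. Put $a=u_0+\bar m^2/2$ and $\delta=\eta/\bar m$. For large $\bar m$, the function $m\mapsto q(a-m^2/2)$ has $\Delta_\delta<0$ at $\bar m$.

Since $P'$ is monotone and integrable at $-\infty$, we have $P'(u)=o(1/|u|)$ there. So we can choose $b$ such that $\bar\nu_m:=P'(a-(y_1-m)^2/2)$ has mass $1$ on $\R\times[-b,b]^{d-1}$. For $m\in\{\bar m,\bar m\pm\delta\}$, let $r(m)$ be the radius of the centred ball of $\bar\nu_m$-mass $\theta$, and let $T(m)=\int_{|y|<r(m)}|y|\dd\bar\nu_m$. As $\theta\to0$,
\[T(m)\sim c_d\,\theta^{1+1/d}\,q(a-m^2/2),\]
with a dimensional constant $c_d>0$. We fix $\theta$ so small that $\Delta_\delta T(\bar m)<0$.

On $Y=[-R,R]\times[-b,b]^{d-1}$, take two types with masses $1-\theta$ and $\theta$ and costs $0$ and $\eps|y|$. This cost is convexly ordered. Let $L_\eps$ be the function of Lemma \ref{quad} with $\kappa=1$. The minimiser in $L_0(m)$ is $P'(a_{R,m}-(y_1-m)^2/2)$, and $a_{R,m}\to a$ locally uniformly in $m$ as $R\to\infty$. By \eqref{dual},
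\[L_0'(m)=(2b)^{d-1}\Big[P\big(a_{R,m}-\tfrac12(R-m)^2\big)-P\big(a_{R,m}-\tfrac12(R+m)^2\big)\Big]\longrightarrow0.\]
Use this minimiser as a competitor in $L_\eps(m)$, with the second type in a centred ball. Use also $\varphi=(a_{R,m},\,a_{R,m}+\eps r(m))$ in \eqref{dual}. We obtain
\[\eps T(m)-o(\eps)\le\liminf_{R\to\infty}(L_\eps-L_0)(m)\le\limsup_{R\to\infty}(L_\eps-L_0)(m)\le\eps T(m).\]
Hence $\Delta_\delta L_\eps(\bar m)<0$ for $\eps$ small and then $R$ large. By Lemma \ref{quad}, the energy has two wells for $\phi=\frac12(y_1-z_1)^2+\tau(y_1+z_1)$. It still has two wells after we add to $\phi$ a small positive multiple of $|y|^2+|z|^2$. \qed

\subsection{Proof of Lemma \ref{complete}}

Adding $(v(y)+v(z))/M$ to $\phi$, we may assume that $v=0$. We first add agents of total mass $M':=1-M$ who stay away from $K$ and do not affect the others.

Let $K\subset B_R$ and $Y=\overline B_{7R}$, and define
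\[D(y):=\max\big\{\tfrac18\dist(y,K),\;y_1-5R\big\},\qquad K':=\{y\in Y:D(y)=y_1-5R\}.\]
The compact set $K'$ lies in $\{y_1\ge5R\}$ and contains $Y\cap\{y_1\ge6R\}$. Let $\bar\rho$ be the uniform measure of mass $M'$ on $K'$, and extend $\chi$ continuously from $K$ so that it vanishes on $K'$. Choose $A$ with $AR\ge\max_{Y\times Y}|\phi|$ and put
\[\tilde\phi(y,z):=\max\{\phi(y,z),\;A(y_1+z_1-3R)\}.\]
This kernel is convex and symmetric. It equals $\phi$ on $K\times K$, and it equals the affine function on $(K\cup K')\times K'$. If $\rho$ and $\rho'$ have masses $M$ and $M'$ and are carried by $K$ and $K'$, then
\begin{equation}\label{split}
\frac12\iint\tilde\phi\dd(\rho+\rho')\dd(\rho+\rho')=\frac12\iint\phi\dd\rho\dd\rho+AM'\int y_1\dd\rho+A\int y_1\dd\rho'+\mathrm{const}.
\end{equation}

Let $w_n$ solve $\nabla C(w_n)=(n+AM)e_1$. Let $\J_n$ be the energy of the game on $Y$ with types $\mu+\bar\rho(\cdot-w_n)$, kernel $\tilde\phi$ and potential $nD-AM'y_1$. By convexity,
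\[C(x-y)\ge C(w_n)+(n+AM)\,e_1\cdot(x-y-w_n),\]
with equality when $x=y+w_n$. An optimal plan splits any $\nu$ into the actions $\rho$ of the old agents and the actions $\rho'$ of the new ones. Hence, for a constant $b_n$,
\begin{multline*}
\J_n[\nu]-b_n\ge n\int D\dd\rho+n\int(D-y_1+5R)\dd\rho'+\W_c(\mu,\rho)+\int F(\nu)\\
+\frac12\iint\tilde\phi\dd\nu\dd\nu-AM\int y_1\dd\rho'-AM'\int y_1\dd\nu.
\end{multline*}
The reverse inequality holds for $\nu=\nu^\pm+\bar\rho$, $\rho=\nu^\pm$, $\rho'=\bar\rho$. When $\rho$ and $\rho'$ are carried by $K$ and $K'$, the linear terms cancel those of \eqref{split}. After adjusting $b_n$ by a fixed constant, we get
\[\J_n[\nu^\pm+\bar\rho]-b_n\le\J[\nu^\pm]+\int F(\bar\rho).\]

Now let $\int\chi\dd\nu_n=a$, with $\J_n[\nu_n]-b_n$ bounded above. The two penalties force any limit $(\rho,\rho')$ of the splittings to be carried by $K$ and $K'$, so $\int\chi\dd\rho=a$. Lower semi-continuity and Jensen's inequality on $K'$ give
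\[\liminf_n\big(\J_n[\nu_n]-b_n\big)\ge\inf\Big\{\J[\rho]:\int\chi\dd\rho=a\Big\}+\int F(\bar\rho).\]
So $\J_n$ has two wells for some $n$, which we fix.

Take an open ball $\Omega$ containing $Y$ and all the types. Enlarge the action space to $\overline\Omega$ and add a large multiple of $\dist(y,Y)$ to the potential. Then mollify the potential and the kernel, and approximate the type distribution by a positive density on $\Omega$. By Appendix \ref{wells}, the two wells survive each of these steps. The resulting game violates the uniqueness property. \qed

\subsection{Proof of Lemma \ref{dilate}}

The function $\Theta(r):=r^dF(r^{-d})$ is decreasing and not convex. Choose $r_-<r_0<r_+$ and $\tau$ with $\Theta(r_\pm)+\tau r_\pm<\Theta(r_0)+\tau r_0$. For $\beta\in(1,2)$ and small $\eps>0$, set
\[\Gamma:=\{y:\ |y_j|\le y_1/2\text{ for }j\ge2\},\qquad\Gamma_r:=\Gamma\cap\{\eps r\le y_1\le\beta\eps r\}.\]
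Then $|\Gamma_r|=Mr^d$, where $M:=\eps^d(\beta^d-1)/d$. Consider the small games with
\[K=\Gamma\cap\{y_1\le2\eps r_+\},\quad\mu=M\delta_0,\quad v=\tau y_1/\eps,\quad\phi=n\big[(y_1-\beta z_1)_++(z_1-\beta y_1)_+\big].\]
As $n\to\infty$, their energies increase to a functional $\J$ that is finite only on densities carried by some $\Gamma_r$.

Take $\chi=y_1/(M\eps)$ and $a=r_0$. If $\J[\nu]<\infty$ and $\int\chi\dd\nu=r_0$, then $\nu$ is carried by some $\Gamma_r$ with $r\le r_0$. Jensen's inequality gives $\int F(\nu)\ge M\Theta(r)\ge M\Theta(r_0)$, so
\[\J[\nu]/M\ge\Theta(r_0)+\tau r_0+C(0)-o(1)\qquad\text{as }\eps\to0.\]
The uniform measures $\nu^\pm$ of mass $M$ on $\Gamma_{r_\pm}$ satisfy $\int\chi\dd\nu^\pm\in[r_\pm,\beta r_\pm]$ and
\[\J[\nu^\pm]/M=\Theta(r_\pm)+\tau r_\pm+C(0)+o(1)\qquad\text{as }(\eps,\beta)\to(0,1).\]
Hence $\J$ has two wells for suitable $\eps$ and $\beta$, and Appendix \ref{wells} concludes the proof. \qed

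\subsection{Proof of Lemma \ref{cross}}

After a rigid change of coordinates, the failure of (N) gives two types $x_0,x_1$ with the following property. The functions $c_i(s):=C(x_i-se_1)$ and $g:=c_1-c_0$ satisfy
\[g(0)=g(s_*)=:k_0,\qquad g'(0)\ne0,\qquad g'(s_*)=0.\]
We first work on the interval $I=[-R,R]$, with $R>|s_*|+2$. Let $\psi_k:=\min\{c_0,c_1-k\}$ and
\[L_k(m):=\min_{\rho\in\PP(I)}\int_I\Big[F(\rho)+\Big(\psi_k+\frac\kappa2(s-m)^2\Big)\rho\Big]\dd s.\]
By Lemma \ref{reply} with one type, the minimiser is $\rho_{k,m}=P'(a-\psi_k-\frac\kappa2(s-m)^2)$ for some multiplier $a$.

\paragraph{Step 1: $L_k$ is not convex.} The function $\psi:=\psi_{k_0}$ has a concave corner at $0$, so $\Delta_r\psi(0)<0$ for some $r\in(0,1)$. For $|m|\le r$ and $w\in(0,1)$, let $L^w(m)$ be the value of the problem $L_{k_0}(m)$ restricted to densities on $[m-w,m+w]$. Then $L^w(m)-\psi(m)$ differs from a number independent of $m$ by at most the modulus of continuity of $\psi$ at $w$.

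The restricted minimiser has mass at most $1$ on $[m-w/2,m+w/2]$. Its multiplier is therefore at most $f(1/w)+\|\psi\|_\infty+\kappa w^2/8$. Inserting this multiplier in the dual formula for $L_{k_0}(m)$ gives
\[0\le L^w(m)-L_{k_0}(m)\le2R\,P\big(f(1/w)+2\|\psi\|_\infty-3\kappa w^2/8\big).\]
Taking $w$ small and then $\kappa$ large, we obtain $\Delta_rL_{k_0}(0)<0$. From now on $\kappa$ is fixed.

Since $|L_k-L_{k_0}|\le|k-k_0|$, there is $\theta>0$ such that $\Delta_rL_k(0)\le-\theta r^2$ for all $k$ near $k_0$. For $\delta=r/N$ we have
\[\Delta_rL_k(0)=\sum_{|j|<N}(N-|j|)\,\Delta_\delta L_k(j\delta),\]
and the weights add up to $N^2$. So for each such $k$ and each $N$ there is $\bar m$ with $|\bar m|\le r-\delta$ and
\begin{equation}\label{concave}
\Delta_\delta L_k(\bar m)\le-\theta\delta^2.
\end{equation}

\paragraph{Step 2: uniform bounds.} Let $p(s):=sf(s)-F(s)>0$. Differentiating $r^dF(r^{-d})$ shows that \eqref{M} makes $s^{1/d-1}p(s)$ non-decreasing. For $s<s'$ it follows that
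\[s'\big(f(s')-f(s)\big)\ge p(s')-p(s)\ge p(s)\big((s'/s)^{1-1/d}-1\big).\]
As $d\ge2$ and Inada's condition holds, $P'=f^{-1}$ is positive and locally Lipschitz on $\R$. For $k$ near $k_0$ and $|m|\le r$, the potentials $\psi_k+\frac\kappa2(s-m)^2$ are uniformly bounded and uniformly Lipschitz in $m$. By comparison, so are the multipliers. Hence there are constants $\rho_*,A>0$ such that, in this range,
\[\rho_{k,m}\ge\rho_*,\qquad\|\rho_{k,m}-\rho_{k,m'}\|_{L^1}\le A|m-m'|.\]

\paragraph{Step 3: trading places.} Let $N$ be large, $\delta=r/N$, $\eta=A\delta/\rho_*$ and $I_*=[s_*-\eta,s_*+\eta]$. Let $k$ be a median of $g$ on $I_*$. Since $g'(s_*)=0$, we have $k\to k_0$ and $\sup_{I_*}|g-k|=o(\delta)$ as $N\to\infty$. Choose a Borel set $S\subset I$ with
\[\{g<k\}\subset S\subset\{g\le k\},\qquad|S\cap I_*|=\eta,\]
and choose $\bar m$ as in \eqref{concave}. Consider the population with costs $c_1-k$ and $c_0$ and respective masses $\mu_1:=\rho_{k,\bar m}(S)$ and $\mu_0:=1-\mu_1$. Let $L$ be its value function, as in Lemma \ref{quad}. Clearly $L\ge L_k$.

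For $m=\bar m\pm\delta$, use $\rho_{k,m}$ as a competitor, with type $1$ on $S$ and type $0$ elsewhere. The masses of the types are then wrong by at most $A\delta=\rho_*\eta$. Each type has at least this much mass in $I_*$, so the error can be corrected by changing types inside $I_*$. The correction costs at most $A\delta\sup_{I_*}|g-k|=o(\delta^2)$. Thus
\[\Delta_\delta L(\bar m)\le-\theta\delta^2+o(\delta^2)<0\]
for large $N$. By Lemma \ref{quad}, the corresponding one-dimensional energy $\J^1$ has two wells for some $\tau$. Replacing $c_1-k$ by $c_1$ only adds a constant to it.

\paragraph{Step 4: thickening.} Consider the small game with $M=\eps^{d-1}$ and
\[K=I\times[0,\eps]^{d-1},\quad\mu=M(\mu_0\delta_{x_0}+\mu_1\delta_{x_1}),\quad v=\tau y_1,\quad\phi=\frac{\kappa}{2M}(y_1-z_1)^2.\]
On $K$ we have $C(x_i-y)=c_i(y_1)+o(1)$ uniformly as $\eps\to0$. If the first marginal of $\nu$ is $M\rho$, Jensen's inequality on the cross-sections gives $\J[\nu]/M\ge\J^1[\rho]-o(1)$. Equality holds up to $o(1)$ when $\nu(y)=\rho(y_1)$. So $\J$ has two wells for small $\eps$, with $\chi=y_1/M$. \qed

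\subsection{Proof of Lemma \ref{rigid}}

In Steps 1 to 3 we assume that $d=2$.

\paragraph{Step 1: the level curves of $\partial_eC$ are convex.} For $a\ne0$, the function $g_a:=C(\cdot+a)-C$ satisfies $\partial_ag_a>0$. Along each line parallel to $a$, it goes from $-\infty$ to $+\infty$. Each of its level sets is therefore the graph of a function $\beta\in\mathcal C^1(\R)$ over $a^\perp$. Condition (N) says that no tangent line to this graph meets the graph transversally elsewhere.

Suppose that the points of the graph above $s_0<s_1<s_2$ are collinear. Let $\sigma(s)$ be the slope of the chord from $s_0$ to $s$, with $\sigma(s_0)=\beta'(s_0)$. At a critical point $s>s_0$ of $\sigma$, the tangent passes through the point above $s_0$, so $\sigma(s)=\sigma(s_0)$ by (N). Consequently, if $\sigma(s)=\sigma(s_0)$ for some $s>s_0$, then $\sigma$ is constant on $[s_0,s]$. Apply this first to a critical point in $(s_1,s_2)$, given by Rolle's theorem, and then to $s_2$. We find that $\beta$ is affine on $[s_0,s_2]$.

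So a second divided difference of $\beta$ vanishes only if $\beta$ is affine on the interval spanned by its three nodes. Any triple of nodes can be deformed into any other through triples whose span always contains one of the two original spans. Hence all non-zero second divided differences have the same sign, and $\beta$ is convex or concave.

For a unit vector $e$ we have $\partial_eC(z)\le g_{\eps e}(z)/\eps\le\partial_eC(z+\eps e)$. The curves $\{g_{\eps e}=\eps k\}$ therefore converge uniformly to $\{\partial_eC=k\}$. Thus $S(e,k):=\{\partial_eC\ge k\}$ is the epigraph of a convex or concave function over $e^\perp$.

\paragraph{Step 2: each $\partial_eC$ is quasi-concave or quasi-convex.} The set $S(e,k)$ has an asymptotic density $\lim_{R\to\infty}|S(e,k)\cap B_R|/|B_R|$. This density is at most $1/2$ exactly when the set is convex, and at least $1/2$ exactly when its complement is convex.

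Two strips $\{k\le\partial_eC<k'\}$ with non-parallel directions $e$ have bounded intersection, because $\nabla C$ is a homeomorphism. The densities of any finite family of such strips therefore add up to at most $1$. So only countably many directions have a strip of positive density. For all other $e$, the density of $S(e,k)$ does not depend on $k$.

Let $E^+$ and $E^-$ be the sets of unit vectors $e$ for which $\partial_eC$ is quasi-concave and quasi-convex respectively. They are closed, and we have shown that their union is dense. Hence they cover the circle.

\paragraph{Step 3: conclusion in the plane.} Since $E^-=-E^+$ and the circle is connected, there is $e\in E^+\cap E^-$. The level sets of $\partial_eC$ are then disjoint lines, hence parallel, and they are transverse to $e$. Choose linear coordinates with the first axis along $e$ and the second along these lines. Then $\partial_1C$ depends only on $z_1$, so
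\[\nabla C(z)=(A(z_1),B(z_2)),\]
where $A$ and $B$ are increasing homeomorphisms of $\R$.

Suppose that $A(z_1)+\lambda B(z_2)$ is both quasi-convex and quasi-concave for some $\lambda\ne0$. Then it is constant along a direction that is parallel to neither axis. The increments of $A$ and $B$ do not depend on the base point, so $A$ and $B$ are affine and we are done.

Otherwise, by connectedness, $A(z_1)+\lambda B(z_2)$ is quasi-concave for all $\lambda>0$, or quasi-convex for all $\lambda>0$. Consider the first case. For $s<s'$ put
\[\varrho_A(s,s'):=\frac{2A(\frac{s+s'}2)-A(s)-A(s')}{A(s')-A(s)},\]
and define $\varrho_B$ in the same way. Given $s<s'$ and $t<t'$, choose $\lambda>0$ so that $A+\lambda B$ takes the same value at $(s,t')$ and $(s',t)$. Quasi-concavity at the midpoint gives $\varrho_A(s,s')+\varrho_B(t,t')\ge0$. Now $\inf\varrho_A\le0$, since otherwise the increments $A(n+1)-A(n)$ would decay geometrically and $A$ would be bounded above. Likewise $\inf\varrho_B\le0$. It follows that $\varrho_A\geq0$ and $\varrho_B\ge0$, so $A$ and $B$ are both concave. In the quasi-convex case, the same argument applied to $-A(-\cdot)$ and $-B(-\cdot)$ shows that $A$ and $B$ are both convex.

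The range $\lambda<0$ is treated by replacing only $B$ with $-B(-\cdot)$. It shows that one of $A$, $B$ is convex and the other is concave. The two conclusions together force one of these functions to be affine and the other to be convex or concave. This is \eqref{ridge}, after changing the sign of $\ell$ if necessary.

\paragraph{Step 4: higher dimensions.} The restriction of $C$ to any affine plane satisfies the hypotheses of the lemma, so it has the form \eqref{ridge}. Call a line \emph{flat} if $C$ is a polynomial of degree at most $2$ on it. In a given plane, either $C$ is quadratic, or the flat lines are exactly those parallel to the kernel of the corresponding $\ell$.

Parallel lines are coplanar, so flatness depends only on the direction. Two independent flat directions span a plane on which $C$ is quadratic, and every plane contains a flat direction. The flat directions therefore form a subspace of codimension at most one. If $u$ is a flat direction, then $\partial_uC$ is affine on every plane parallel to $u$. It is thus affine on every line, and hence on $\R^d$.

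Choose a basis in which $e_2,\dots,e_d$ are flat, and write $z=(z_1,z')$. Then
\[C(z)-C(z_1e_1)=\int_0^1\sum_{j\ge2}z_j\,\partial_jC(z_1,sz')\dd s\]
is a polynomial of degree at most $2$. By the planar case, the derivative of $s\mapsto C(se_1)$ is convex or concave. This proves \eqref{ridge}. \qed

\end{document}
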